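# One Maximum or None: Existence and Uniqueness of Maximum Likelihood Estimates in Ordinal Location-Scale Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binormal ROC model, the unequal-variance signal detection model and the heteroskedastic ordered probit model share one structure: groups with their own latent locations and scales are rated against common unknown cutpoints. The log-likelihood is not concave, and uniqueness of its maximizer has lacked a proof since the estimator appeared in the 1960s. We show that every solution of the likelihood equations is a global maximizer. This holds for every table of counts, any number of groups and categories, and every positive, smooth, strictly log-concave latent density. A finite estimate exists and is unique, up to the choice of latent units, if and only if a directed graph determined by the zero cells is strongly connected. The reason is that, once its location is maximized out, each group's log-likelihood is concave in the logarithms of the category widths. The results extend to all linear models for these logarithms. They are sharp in that, with free scales, every linear restriction on the locations admits tables with several local maxima.

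## 1 Introduction

Fitting a binormal ROC curve to rating data means climbing a likelihood that is not concave. The same task arises in psychological scaling (Schönemann and Tucker, 1967), in signal detection (Dorfman and Alf, 1969), and in recovering test-score distributions from proficiency counts (Reardon et al., 2017). In each case the model is

$$
\mathbb P(Y\le j\mid \text{group } g)=F\!\left(\frac{\alpha_j-\mu_g}{\sigma_g}\right),\qquad \alpha_1<\dots<\alpha_{m-1}, \tag{1}
$$

with cutpoints, locations and scales all unknown. This is the location-scale model of McCullagh (1980) with one location per group. When the algorithm stops, has it found the maximum likelihood estimate (MLE)? When it does not stop, is there an estimate to find? This paper answers both questions for every table.

The classical theory applies when the standardized cutpoints are linear in some parameter, as they are if the scales are equal or the cutpoints are known. A log-concave density then gives a concave log-likelihood (Pratt, 1981; Burridge, 1981; see also Ekvall and Bottai, 2023). Existence is governed by overlap conditions going back to Silvapulle (1981) and Albert and Anderson (1984). Sablica, Hornik and Rusch (2026a) treat models with linear thresholds in general, and their later paper (2026b) studies a different nonlinear family, the reference-ratio models.

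None of these results covers (1), where unknown cutpoints are divided by unknown scales. For this model, Metz (1989) described degenerate two-group data sets, and the HETOP software imposes extra constraints on groups with fewer than three occupied categories (Lockwood, 2019). We know of no earlier proof or disproof of uniqueness, even for two groups and the probit link.

Our approach starts from the standardized width of an interior category. Its logarithm is additive:

$$
\log\frac{\alpha_j-\alpha_{j-1}}{\sigma_g}=\kappa_j-\tau_g .
$$

Log-increments are a familiar way to keep cutpoints ordered (Fahrmeir and Tutz, 1994), but in general they destroy concavity. We prove that maximizing over the locations restores it. The statement resembles the (B)-theorem on dilates of Gaussian measure (Cordero-Erausquin, Fradelizi and Maurey, 2004) and its version with optimal translations (Ammari, 2026). Our proof uses neither.

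The first result is an exact existence criterion. We express it through structure vectors and overlap, in the form used by Sablica, Hornik and Rusch (2026a). For model (1) it reduces to a connectivity condition, like that of Ford (1957) for paired comparisons. The second result is uniqueness: the likelihood has no saddle points and no inferior local maxima. The third shows that free locations are necessary for this guarantee when the scales are free.

Section 2 sets up the models. Section 3 treats existence, and Section 4 derives the graph test. Section 5 proves concavity, uniqueness and sharpness. Section 6 works through some rating tables.

## 2 Log-Gap Models and Overlap

### 2.1 Likelihood and Log-Gap Representation

The data form a table $(y_{gj})$ with $G$ rows and $m\ge3$ ordered columns. Entries are nonnegative real numbers, and every row has a positive sum.

Throughout, $F$ has a positive, continuously differentiable density $f$, and

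$$
\psi=-f'/f\quad\text{is strictly increasing.}
$$

The probit, logit and complementary log-log links qualify, with $\psi(t)=t$, $\tanh(t/2)$ and $e^t-1$. Such a density is bounded and unimodal and tends to zero at $\pm\infty$.

Row $g$ has standardized cutpoints $-\infty=z_{g0}<z_{g1}<\dots<z_{gm}=\infty$. The log-likelihood is

$$
\ell=\sum_g\ell_g,\qquad \ell_g=\sum_{j=1}^m y_{gj}\log\pi_{gj},\qquad \pi_{gj}=F(z_{gj})-F(z_{g,j-1}).
$$

Call the categories $2,\dots,m-1$ *interior*. We describe each row by an anchor and its log-gaps:

$$
a_g=z_{g1},\qquad \delta_{gj}=z_{gj}-z_{g,j-1},\qquad \lambda_{gj}=\log\delta_{gj}\quad(j\text{ interior}).
$$

**Definition 1.** A *log-gap model* has free parameters $a\in\mathbb R^G$ and $\beta\in\mathbb R^p$, with

$$
\lambda_{gj}=o_{gj}+x_{gj}'\beta
$$

for known offsets $o_{gj}$ and known vectors $x_{gj}$.

### 2.2 Members of the Family

**Free locations and scales.** In (1), fix the latent origin by $\alpha_1=0$, and put

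$$
a_g=-\mu_g/\sigma_g,\qquad \kappa_j=\log(\alpha_j-\alpha_{j-1}),\qquad \tau_g=\log\sigma_g .
$$

This change of variables is a diffeomorphism, and $\lambda_{gj}=\kappa_j-\tau_g$. Changing the latent unit adds one constant to all $\kappa_j$ and $\tau_g$. The constraint $\tau_1=0$ removes this redundancy. For the probit link we obtain the heteroskedastic ordered probit model, and for $G=2$ the binormal ROC model.

**Structured scales and cutpoints.** Linear restrictions on $(\kappa,\tau)$ give further members, listed in Table 1.

| Model | Log-gap $\lambda_{gj}$ |
|---|---|
| Binormal ROC, successive intervals, heteroskedastic ordered probit | $\kappa_j-\tau_g$ |
| Pooled scales, or regression for the log-scale | $\kappa_j-w_g'\gamma$ |
| Equidistant cutpoints | $\kappa-w_g'\gamma$ |
| Known cutpoints | $o_{gj}-w_g'\gamma$ |

*Table 1. Log-gap models. Each group has its own location.*

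### 2.3 Structure Vectors and the Estimable Span

A cell $(g,j)$ is *occupied* if $y_{gj}>0$. It is *straddled* if row $g$ has occupied cells both to its left and to its right. An interior cell is *active* if it is occupied, straddled, or both. A row is *extreme* if all its weight is in category $1$, or all of it is in category $m$. The extreme rows are exactly those with no active cell.

The set of *structure vectors* is

$$
\mathcal S=\{x_{gj}:(g,j)\text{ interior and occupied}\}\ \cup\ \{-x_{gj}:(g,j)\text{ straddled}\},
$$

and $\mathcal E=\operatorname{span}\mathcal S$ is the *estimable span*. We say that $\mathcal S$ has *overlap* if

$$
s'd\ge0\ \text{ for all } s\in\mathcal S\quad\Longrightarrow\quad s'd=0\ \text{ for all } s\in\mathcal S .
$$

The signs reflect two ways of losing likelihood. An occupied category must not shrink to a point, and a straddled category must not become infinitely wide.

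## 3 Existence of Maximum Likelihood Estimates

### 3.1 Scores and the Location Profile

Consider one category $(l,u)$, with at least one finite endpoint and probability $\pi=F(u)-F(l)$. Define

$$
r^-=\frac{f(l)}{\pi},\qquad r^+=\frac{f(u)}{\pi},\qquad \bar\psi=r^--r^+ .
$$

Since $f'=-\psi f$, the number $\bar\psi$ is the conditional mean of $\psi$ on $(l,u)$. Hence $\psi(l)<\bar\psi<\psi(u)$ at finite endpoints.

Move the endpoints to $l+tv$ and $u+tw$. At $t=0$, the first derivative of $\log\pi$ is $r^+w-r^-v$. Minus its second derivative is

$$
\begin{aligned}
Q(v,w)&=(r^+w-r^-v)^2+r^+\psi(u)w^2-r^-\psi(l)v^2\\
&=r^-r^+(w-v)^2+r^-\{\bar\psi-\psi(l)\}v^2+r^+\{\psi(u)-\bar\psi\}w^2 ,
\end{aligned}\tag{2}
$$

where terms belonging to an infinite endpoint are omitted. Thus $Q$ is positive definite in the velocities of the finite endpoints. This is the concavity found by Pratt (1981) and Burridge (1981).

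For the next two lemmas, fix a row and drop the index $g$. Write $\ell(a,\lambda)$ for its log-likelihood, and $r_j^\pm,\bar\psi_j,Q_j$ for the quantities of category $j$.

**Lemma 1.** *If the row is extreme, $\partial\ell/\partial a$ never vanishes. Otherwise $\partial^2\ell/\partial a^2<0$, and $\ell(\cdot,\lambda)$ has a unique maximizer $a^*(\lambda)$. The function $a^*$ is $C^1$, and the profile $\ell^*(\lambda)=\ell(a^*(\lambda),\lambda)$ is $C^2$.*

*Proof.* We have

$$
\frac{\partial\ell}{\partial a}=-\sum_jy_j\bar\psi_j,\qquad \frac{\partial^2\ell}{\partial a^2}=-\sum_jy_jQ_j(1,1)<0. \tag{3}
$$

For an extreme row the first derivative equals $y_1r_1^+>0$ or $-y_mr_m^-<0$.

Any other row has an occupied category $k\ge2$ and an occupied category $k'\le m-1$, possibly the same one. Their probabilities satisfy

$$
\pi_k\le1-F(a),\qquad \pi_{k'}\le F\Big(a+\sum_j\delta_j\Big). \tag{4}
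$$

So $\ell\to-\infty$ as $|a|\to\infty$, and the maximizer exists and is unique. The implicit function theorem makes $a^*$ of class $C^1$. Therefore $\nabla\ell^*(\lambda)=\nabla_\lambda\ell(a^*(\lambda),\lambda)$ is also $C^1$. ∎

For interior $j$, let $D_j=\partial\ell/\partial\delta_j$, evaluated at $a=a^*(\lambda)$. Then $\partial\ell^*/\partial\lambda_j=\delta_jD_j$.

**Lemma 2.** *In a row that is not extreme, every interior category satisfies*

$$
D_j\le y_j\min(r_j^-,r_j^+). \tag{5}
$$

*Moreover:*

(a) *$D_j>0$ if $j$ is occupied but not straddled;*

(b) *$D_j<0$ if $j$ is straddled but not occupied;*

(c) *$D_j=0$ if $j$ is not active.*

*Proof.* Increasing $\delta_j$ moves the upper endpoint of category $j$ and translates every later category. By (3), $\sum_ky_k\bar\psi_k=0$ at $a^*$. This gives two expressions for the same derivative:

$$
D_j=y_jr_j^+-\sum_{k>j}y_k\bar\psi_k=y_jr_j^-+\sum_{k<j}y_k\bar\psi_k . \tag{6}
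$$

The numbers $\bar\psi_k$ increase strictly with $k$ and have weighted mean zero. Hence every upper partial sum of $y_k\bar\psi_k$ is nonnegative, and every lower partial sum is nonpositive. This proves (5).

If $j$ is not straddled, one of the two sums in (6) carries no weight, which proves (a) and (c). If $j$ is straddled, the upper sum is strictly positive, which proves (b). ∎

By (c), the profile depends only on the active log-gaps. When no row is extreme, the total profile

$$
P(\beta)=\max_a\ell(a,\beta)=\sum_g\ell_g^*\big((o_{gj}+x_{gj}'\beta)_j\big)
$$

therefore depends only on the projection of $\beta$ onto $\mathcal E$. We write $a^*(\beta)$ for the vector of maximizing anchors.

### 3.2 Existence under Overlap

**Theorem 1.** *A log-gap model has a finite MLE if and only if no row is extreme and $\mathcal S$ has overlap. If either condition fails, the log-likelihood has no stationary point.*

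*Proof.* An extreme row excludes stationary points by Lemma 1, so assume that there is none.

Suppose overlap fails, and choose $d$ with $s'd\ge0$ on $\mathcal S$ and at least one strict inequality. At every $\beta$,

$$
d'\nabla P(\beta)=\sum_{(g,j)\text{ active}}\delta_{gj}D_{gj}\,x_{gj}'d .
$$

A cell that is both occupied and straddled has $x_{gj}'d=0$. In every other active cell, Lemma 2 shows that $D_{gj}\ne0$ and that $D_{gj}\,x_{gj}'d\ge0$. At least one term is positive, so $\nabla P$ never vanishes. A stationary point of $\ell$ would have $a=a^*(\beta)$ and $\nabla P(\beta)=0$. Hence there is none.

Now assume overlap. Compactness of the unit sphere of $\mathcal E$ gives a constant $c>0$ with

$$
\min_{s\in\mathcal S}s'\beta\le-c\|\beta\|\qquad(\beta\in\mathcal E).
$$

Take any sequence in $\mathcal E$ with $\|\beta\|\to\infty$. Along a subsequence, either an occupied interior cell has $\delta_{gj}\to0$, or a straddled cell has $\delta_{gj}\to\infty$.

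In the first case, $\pi_{gj}\le\delta_{gj}\sup f\to0$. In the second, either $z_{g,j-1}\le-\delta_{gj}/2$ or $z_{gj}\ge\delta_{gj}/2$, whatever the anchor. Some occupied cell of that row then has probability at most

$$
\max\{F(-\delta_{gj}/2),\,1-F(\delta_{gj}/2)\}\to0 .
$$

All terms of $\ell$ are nonpositive, so in both cases $P\to-\infty$ along the subsequence. Thus $P(\beta)\to-\infty$ as $\|\beta\|\to\infty$ in $\mathcal E$. The continuous function $P$ attains its maximum at some $\hat\beta$, and $(a^*(\hat\beta),\hat\beta)$ maximizes $\ell$. ∎

Existence therefore depends on the design and on which cells are zero. Neither the link nor the sizes of the positive counts matter.

## 4 Detection of Nonexistence

For a general design, overlap is a linear feasibility problem: by Stiemke's lemma, it holds exactly when a combination of the vectors in $\mathcal S$ with strictly positive coefficients vanishes. Model (1) admits a simpler test.

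Form a directed graph $\Gamma$ whose vertices are the groups and the interior categories. Draw

$$
g\to j\ \text{ if }(g,j)\text{ is occupied},\qquad j\to g\ \text{ if }(g,j)\text{ is straddled}.
$$

**Proposition 1.** *For $\lambda_{gj}=\kappa_j-\tau_g$, the set $\mathcal S$ has overlap if and only if every arc of $\Gamma$ lies on a directed cycle. The space $\mathcal E^\perp$ consists of the vectors that are constant on each weakly connected component of $\Gamma$.*

*Proof.* Regard $\beta=(\kappa,\tau)$ as a function on the vertices. An arc $v\to w$ contributes the structure vector $e_w-e_v$, which gives the description of $\mathcal E^\perp$.

A direction $d$ satisfies $s'd\ge0$ on $\mathcal S$ exactly when it is nondecreasing along arcs. Such a function is constant on every directed cycle, so overlap holds if every arc lies on one. If an arc $v\to w$ lies on no cycle, let $d$ be the indicator of the vertices reachable from $w$, including $w$. It is nondecreasing along all arcs and increases strictly along $v\to w$. Overlap then fails. ∎

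Strong components can be found in $O(Gm)$ time. When overlap fails, the indicator in the proof identifies a set of scales and category widths whose joint inflation always raises the profile.

## 5 Concavity of the Profile and Uniqueness

### 5.1 Curvature of a Single Category

Passing from $\delta_j$ to $\log\delta_j$ adds a term of unfavorable sign to the Hessian whenever $D_j>0$. The following strengthening of (2) supplies enough curvature to absorb it.

**Lemma 3.** *For a bounded category $(l,u)$ of width $\delta$, and every $(v,w)\ne(0,0)$,*

$$
Q(v,w)>\frac{\min(r^-,r^+)}{\delta}\,(w-v)^2 .
$$

*Proof.* The case $v=w$ follows from (2), so let $v\ne w$. Put

$$
A=\bar\psi-\psi(l)>0,\qquad B=\psi(u)-\bar\psi>0 .
$$

The Cauchy–Schwarz inequality gives $Av^2+Bw^2\ge\frac{AB}{A+B}(w-v)^2$. By (2),

$$
Q(v,w)\ge\min(r^-,r^+)\left\{\max(r^-,r^+)+\frac{AB}{A+B}\right\}(w-v)^2 . \tag{7}
$$

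It remains to show that the expression in braces exceeds $1/\delta$.

Let $T$ have density $f/\pi$ on $(l,u)$, and set

$$
U=\frac{T-l}{\delta}\in(0,1),\qquad W=\psi(T)-\bar\psi\in[-A,B].
$$

Integration by parts gives $1=\delta r^++\mathbb E[(T-l)\psi(T)]$. Dividing by $\delta$ and using $\bar\psi=r^--r^+$, we obtain

$$
\frac1\delta=(1-\mathbb EU)\,r^++(\mathbb EU)\,r^-+\mathbb E[UW]<\max(r^-,r^+)+\mathbb E\,W_+ .
$$

The inequality is strict because $W>0$ with positive probability and $U<1$.

By convexity of the positive part, $W_+\le B(W+A)/(A+B)$. Since $\mathbb EW=0$, it follows that $\mathbb EW_+\le AB/(A+B)$. Together with (7), this proves the claim. ∎

The same minimum appears in (5) and in Lemma 3. This match makes the next proof work.

### 5.2 Concavity in the Log-Gaps

**Theorem 2.** *For a row that is not extreme, the profile $\ell^*(\lambda)$ is concave. Its Hessian is negative definite in the active coordinates.*

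*Proof.* Fix $\lambda$, put $a=a^*(\lambda)$, and consider the line $(a+t\xi,\lambda+t\eta)$. At $t=0$ the gap $\delta_je^{t\eta_j}$ has first derivative $\delta_j\eta_j$ and second derivative $\delta_j\eta_j^2$. The finite cutpoints have velocities

$$
v_1=\xi,\qquad v_j-v_{j-1}=\delta_j\eta_j\quad(2\le j\le m-1).
$$

Put $v_0=v_m=0$. By the chain rule, the second derivative of $\ell$ along the line is

$$
H(\xi,\eta)=-\sum_{j=1}^my_jQ_j(v_{j-1},v_j)+\sum_{j=2}^{m-1}D_j\delta_j\eta_j^2 . \tag{8}
$$

We examine the contribution of each category.

- Categories $1$ and $m$ contribute nonpositive terms, by (2).
- An occupied interior category contributes, by (5), at most
$$
-y_j\left\{Q_j(v_{j-1},v_j)-\frac{\min(r_j^-,r_j^+)}{\delta_j}(v_j-v_{j-1})^2\right\}.
$$
By Lemma 3 this is nonpositive, and it is negative if $\eta_j\ne0$.
- An empty straddled category contributes $D_j\delta_j\eta_j^2$. By Lemma 2(b) this is nonpositive, and it is negative if $\eta_j\ne0$.
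- An inactive interior category contributes zero, by Lemma 2(c).

Consequently,

$$
H(\xi,\eta)\le0,\quad\text{with strict inequality if }\eta_j\ne0\text{ for some active }j. \tag{9}
$$

Finally, let $\xi^*=\eta'\nabla a^*(\lambda)$. Differentiating the identity $\ell_a(a^*(\lambda),\lambda)=0$ gives $\xi^*\ell_{aa}+\ell_{a\lambda}\eta=0$. Hence

$$
\eta'\nabla^2\ell^*\eta=\eta'\ell_{\lambda\lambda}\eta+\xi^*\ell_{a\lambda}\eta=H(\xi^*,\eta),
$$

and (9) completes the proof. ∎

Optimality of the location enters through (5). At other anchors that bound can fail, which is why the theorem concerns the profile.

### 5.3 Uniqueness on the Estimable Span

**Theorem 3.** *In a log-gap model, every stationary point of the log-likelihood is a global maximizer. If no row is extreme and $\mathcal S$ has overlap, there is a unique $\hat\beta\in\mathcal E$ such that the stationary points are*

$$
\{(a^*(\beta),\beta):\beta\in\hat\beta+\mathcal E^\perp\}.
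$$

*If also $\mathcal E=\mathbb R^p$, there is exactly one stationary point, and the observed information there is positive definite.*

*Proof.* By Theorem 1, we may assume overlap and no extreme row. A nonzero $d\in\mathcal E$ has $x_{gj}'d\ne0$ for some active cell. Theorem 2 therefore shows that $P$ is strictly concave on $\mathcal E$. It has a maximizer there by Theorem 1, and it is constant along $\mathcal E^\perp$. The stationary points of $\ell$ are the pairs with $a=a^*(\beta)$ and $\nabla P(\beta)=0$, which gives the stated set.

At such a point, the Hessian of $\ell$ in a direction $(\xi,d)$ is the sum of the row forms (8), with $\eta_{gj}=x_{gj}'d$. Suppose that $\mathcal E=\mathbb R^p$ and that this sum vanishes. Then (9) forces $d=0$, and (3) forces $\xi=0$. ∎

Stationarity, and definiteness of the Hessian at a stationary point, are preserved by diffeomorphisms. We can therefore return to the usual parameters.

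**Corollary 1.** *In model (1), a finite MLE exists and is unique up to increasing affine changes of the latent axis if and only if $\Gamma$ is strongly connected. In that case, once origin and unit are fixed, the MLE is the only solution of the likelihood equations, and its observed information is positive definite. In particular, these conclusions hold for every table without zero cells.*

*Proof.* By Theorems 1 and 3 and Proposition 1, existence and uniqueness hold together exactly when no row is extreme, every arc lies on a cycle, and $\Gamma$ is weakly connected. An extreme row is an isolated vertex. The three conditions are therefore equivalent to strong connectivity.

After imposing $\tau_1=0$ we have $\mathcal E=\mathbb R^p$, and the last part of Theorem 3 applies. In a table without zeros, every group is joined to every interior category in both directions. ∎

**Corollary 2.** *Suppose that no row is extreme, $\mathcal S$ has overlap and $\mathcal E=\mathbb R^p$. Then every nonempty set $\{\ell\ge c\}$ is compact and connected. Hence likelihood-ratio confidence sets for continuous real functions of the parameter are intervals. Any sequence along which $\ell$ is nondecreasing and $\nabla\ell\to0$ converges to the MLE.*

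*Proof.* The set $\{P\ge c\}$ is convex by Theorem 2 and compact by the proof of Theorem 1. Over it, (4) bounds the anchors, so $\{\ell\ge c\}$ is compact.

By concavity in $a$, each of its points is joined to $(a^*(\beta),\beta)$ by a segment within the set. These latter points form a continuous image of $\{P\ge c\}$, which proves connectedness. Finally, the given sequence stays in a compact set, and each of its accumulation points is stationary. ∎

The interval statement applies, for example, to the area under a binormal ROC curve.

### 5.4 Restricted Locations

Now keep the scales and cutpoints in (1) free, but require $\mu\in\mathcal U$. Here $\mathcal U\subseteq\mathbb R^G$ is a linear subspace containing the constant vectors. Examples are a common location, a linear trend and an additive factorial model. Normalize the latent axis by $\alpha_1=-1$ and $\alpha_{m-1}=1$.

**Theorem 4.** *The likelihood has a single local maximizer for every table of positive integers if and only if $\mathcal U=\mathbb R^G$.*

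*Proof.* Sufficiency is Corollary 1. Suppose that $\mathcal U\ne\mathbb R^G$, and choose a nonzero $c\in\mathcal U^\perp$ of minimal support $J$. Since $\sum_gc_g=0$, we have $|J|\ge2$. By minimality, every vector of $\mathcal U^\perp$ supported in $J$ is a multiple of $c$. The projection of $\mathcal U$ onto $\mathbb R^J$ is therefore the whole hyperplane $\sum_{g\in J}c_g\mu_g=0$.

For $g\in J$, define a target category $j_g$ and a number $q_g\in(0,1)$ by

$$
(j_g,q_g)=\begin{cases}(m,\ 1-F(0)),&c_g>0,\\ (1,\ F(0)),&c_g<0.\end{cases}
$$

Put

$$
\rho_g=\frac{\log\pi_{gj_g}}{\log q_g}>0,\qquad R=\sum_{g\in J}\rho_g .
$$

If $c_g\mu_g\le0$, then $\pi_{gj_g}<q_g$, and so $\rho_g>1$. At every parameter value this happens for some $g\in J$. The set $\{R<2\}$ is thus the disjoint union of the open sets

$$
\Theta_h=\{R<2,\ \rho_h>1\},\qquad h\in J .
$$

Each $\Theta_h$ contains a point $\theta_h$ with $R<3/2$. To find it, choose $\mu\in\mathcal U$ with $\mu_g=2\operatorname{sign}(c_g)$ for $g\in J\setminus\{h\}$. Then $c_h\mu_h<0$, so $\rho_h>1$. Letting $\sigma_h\to\infty$ and $\sigma_g\to0$ for the other $g\in J$ makes $\rho_h\to1$ and $\rho_g\to0$.

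Give each target cell the count $1+\lfloor N/|\log q_g|\rfloor$, and every other cell the count $1$. With $\ell_0=\sum_{g,j}\log\pi_{gj}$, we have

$$
-NR+\ell_0\le\ell\le-NR .
$$

For large $N$, the level $L=\min_h\ell(\theta_h)$ therefore exceeds $-2N$. The set $\{\ell\ge L\}$ lies in the union of the $\Theta_h$ and meets each of them.

This set is compact. Indeed, all cell probabilities are bounded below on it, so the standardized cutpoints stay bounded and their gaps stay away from zero. They determine the parameters continuously, through

$$
\sigma_g=\frac{2}{z_{g,m-1}-z_{g1}},\qquad \mu_g=-1-\sigma_gz_{g1},\qquad \alpha_j=\mu_1+\sigma_1z_{1j}.
$$

Since the $\Theta_h$ are disjoint and open, each piece $\Theta_h\cap\{\ell\ge L\}$ is compact too. A maximizer on that piece maximizes $\ell$ over the open set $\Theta_h$. This yields at least $|J|\ge2$ local maximizers. ∎

Each of these modes abandons a different group in order to fit the others. Restrictions on the log-scales preserve the concavity of the profile, whereas restrictions on the locations can create competing modes.

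## 6 Zero Patterns in Rating Data

Three examples show how the graph test works for model (1). A plus sign denotes any positive count.

**A sparse row with a unique estimate.** Consider

$$
\begin{pmatrix}+&+&+&+\\ +&0&+&0\end{pmatrix}.
$$

Group $g_1$ is joined to categories $2$ and $3$ in both directions. The second row adds the path $2\to g_2\to3$. The graph is strongly connected, so a unique finite MLE exists although the second group uses only two categories.

**Three categories per row without an estimate.** Consider

$$
\begin{pmatrix}+&+&+&0\\ +&0&+&+\end{pmatrix}.
$$

No column is empty, and each row has three occupied cells. However, no arc leaves $\{g_2,3\}$, while the arc $g_1\to3$ enters it. The likelihood equations have no solution. Inflating $\sigma_2$ together with the width of category $3$ always raises the profile. Three occupied categories per group are thus neither necessary nor sufficient for existence.

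**Continuous diagnostic scores.** Metz, Herman and Shen (1998) fit a binormal curve to untied continuous scores by sorting the pooled sample and using its maximal same-group runs as categories. One group, $g_1$, occupies the odd runs, and the other, $g_2$, the even runs. An odd interior run $j$ gives the path $g_1\to j\to g_2$, and an even one gives $g_2\to j\to g_1$. The graph is strongly connected exactly when interior runs of both parities occur. Their estimator therefore exists and is unique if and only if there are at least four runs.

## 7 Conclusion

With one location per group, maximum likelihood in the ordinal location-scale model is a concave problem in the log-gaps. The zero pattern of the table decides whether an estimate exists and whether it is unique. Any solution of the likelihood equations is a global maximizer. In practice, one graph search before fitting and a check of the score afterwards can replace repeated starting values.

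The guarantee extends to linear models for the log-scales. By Theorem 4, it does not extend to linear restrictions on the locations when the scales are free. We have not treated links without a log-concave density, or classified the designs that restrict both locations and scales.
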